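\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\bP{\mathbf{P}}

\title{Enumeration of chordal graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the number of labelled chordal graphs with $n$ vertices that embed in a surface of genus $g$, orientable or not, is asymptotically $\kappa\,(\lambda^g/g!)\,n^{g-5/2}\gamma^n n!$, where $\gamma\approx 11.89235$ is the planar growth constant.
With a correction factor $e^{\beta g^2/n}$, the estimate remains valid for growing $g$ up to a sharp threshold, of order $n^{1/3}$ for orientable surfaces and $n^{1/2}$ for non-orientable ones.
At the threshold, the clique number of a random graph jumps from at most 7 to order $\sqrt g$.
For every genus we determine the number of graphs up to a factor $e^{O(g)}$.
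The same results hold for connected and for 2-connected graphs.
\end{abstract}

\section{Introduction}

A graph is called chordal when all its induced cycles are triangles.
A typical chordal graph is a dense split graph \cite{BRW}, so sparse families have to be counted separately.
Castellv\'i, Noy and Requil\'e \cite[Theorem 1]{CNR} proved that the numbers of arbitrary, connected and 2-connected labelled chordal planar graphs with $n$ vertices are asymptotically
\begin{equation}\label{eq:planar}
\kappa_a\, n^{-5/2}\gamma^n n!,\qquad \kappa_c\, n^{-5/2}\gamma^n n!,\qquad \kappa_b\, n^{-5/2}\gamma_b^n n!,
\end{equation}
where $\kappa_a,\kappa_c,\kappa_b>0$, $\gamma\approx 11.89235$ and $\gamma_b\approx 10.76897$.
Estimates of the same form were later obtained for chordal graphs of bounded tree-width \cite{CDNR}.

For graphs that need not be chordal, the planar estimate of Gim\'enez and Noy \cite{GN} was extended to every fixed surface by Chapuy, Fusy, Gim\'enez, Mohar and Noy \cite{CFGMN}, and independently by Bender and Gao \cite{BG} in the orientable case.
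Each unit of Euler genus contributes a factor of order $n^{5/4}$.
For growing Euler genus $h=O(n)$, McDiarmid and Saller \cite{MS} showed that there are $2^{\Theta(n)}h^hn!$ graphs.
We know of no asymptotic count of chordal graphs on a surface other than the sphere.
The method of \cite{CFGMN} relies on large face-width, whereas every embedding of a non-planar chordal graph has a non-contractible triangle.

Fix $\nu\in\{1,2\}$. Let $\Sigma_g$ be the sphere with $g$ handles if $\nu=2$, and with $g$ crosscaps if $\nu=1$, so that its Euler genus is $\nu g$.
Our first result contains \eqref{eq:planar} as the case $g=0$.

\begin{theorem}\label{th:main}
Let $a_{n,g}$, $c_{n,g}$ and $b_{n,g}$ be the numbers of arbitrary, connected and 2-connected labelled chordal graphs with $n$ vertices that embed in $\Sigma_g$.
There are constants $\varepsilon,\lambda,\lambda_b>0$ and $\beta,\beta_b\in\mathbb R$, depending only on $\nu$, such that as $n\to\infty$, uniformly for $0\le g\le \varepsilon n^{1/(\nu+1)}$,
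\begin{enumerate}
\item $a_{n,g}\sim \kappa_a\,\dfrac{\lambda^g}{g!}\,e^{\beta g^2/n}\,n^{g-5/2}\gamma^n n!$,
\item $c_{n,g}\sim \kappa_c\,\dfrac{\lambda^g}{g!}\,e^{\beta g^2/n}\,n^{g-5/2}\gamma^n n!$,
\item $b_{n,g}\sim \kappa_b\,\dfrac{\lambda_b^g}{g!}\,e^{\beta_b g^2/n}\,n^{g-5/2}\gamma_b^n n!$.
\end{enumerate}
\end{theorem}

\noindent
Thus a handle and a crosscap each contribute a factor of order $n$.
The constants $\beta$ and $\beta_b$ matter only when $\nu=1$ and $g$ is of order $\sqrt n$.
We have $\lambda=B_1'(\tau)$, where $\tau\approx0.092859$ is defined in Section~\ref{sec:conn}. Here $B_1(x)=x^5/5!+156x^6/6!+\cdots$ counts the non-planar 2-connected chordal graphs that embed in $\Sigma_1$.

From now on $f_{n,g}$ denotes any of the three numbers in Theorem~\ref{th:main}.
Our second result covers all surfaces, since every graph with $n$ vertices embeds in $\Sigma_{n^2}$.

\begin{theorem}\label{th:all}
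Uniformly for $n\ge2$ and $1\le g\le n^2$,
\[
f_{n,g}=f_{n,0}\left(\frac ng+\min\Big\{g,\frac{n^2}{g}\Big\}^{\nu}\right)^{g}e^{O(g)}.
\]
\end{theorem}

\noindent
In particular, the exponents $1/3$ and $1/2$ in the range of Theorem~\ref{th:main} are best possible.
Our third result shows that the estimate breaks down at a sharp threshold, where a large clique appears.
We write $\omega(G)$ for the clique number of $G$.

\begin{theorem}\label{th:sharp}
Let $G$ be uniformly random among the graphs counted by $f_{n,g}$.
There is a function $n_c(g)=\Theta(g^{\nu+1})$ such that the following holds as $g\to\infty$ with $g\le n^2$.
\begin{enumerate}
\item If $(n-n_c(g))/g^\nu\to+\infty$, then the estimate of Theorem~\ref{th:main} is valid, and $\omega(G)\le7$ with probability tending to 1.
\item If $(n-n_c(g))/g^\nu\to-\infty$, then $\omega(G)=\Theta(\sqrt g)$ with probability tending to 1. If moreover $g\le n$, the ratio of $f_{n,g}$ to the estimate of Theorem~\ref{th:main} tends to infinity.
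\end{enumerate}
\end{theorem}

Throughout, $c$ and $C$ are positive constants that may change from line to line, and $t^+=\max\{t,0\}$.
We write $e(G)$ for the number of edges of $G$, and $N(D)$ for the set of vertices outside $D$ with a neighbour in $D$.
A single edge counts as 2-connected.

We use the standard properties of chordal graphs (see \cite{Gol}).
Their minimal separators are cliques, and they have perfect elimination orderings.
They have clique trees, that is, tree-decompositions whose bags are the maximal cliques.
Deleting a vertex or contracting an edge preserves chordality and does not increase $\omega$, which equals the tree-width plus one.

By Euler's formula, a graph $G$ with $n$ vertices and Euler genus at most $h$ has at most $3n+3h$ edges, and at most $2n+2h$ if it is bipartite.
Also $\omega(G)\le C\sqrt h$ if $h\ge1$, and $\omega(G)\le7$ if $h\le2$.
If $X,D_1,\dots,D_r$ are disjoint vertex sets and each $D_i$ is connected, then contracting the $D_i$ and applying the bipartite bound gives
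\begin{equation}\label{eq:euler}
\sum_i\big(|N(D_i)\cap X|-2\big)^+\le 2|X|+2h.
\end{equation}
Lastly, we use the additivity theorems of \cite{BHKY,SB} in the following form.

\begin{lemma}\label{lem:blocks}
A graph with blocks $G_1,\dots,G_r$, not necessarily connected, embeds in a surface $\Sigma$ if and only if $\Sigma$ is a connected sum of $r$ surfaces in which $G_1,\dots,G_r$ respectively embed.
\end{lemma}

In Section~\ref{sec:gf} we decompose chordal graphs into pieces over which the genus is additive, and in Section~\ref{sec:pieces} we bound the number of non-planar pieces.
Theorem~\ref{th:main} is proved in Section~\ref{sec:main}, and Theorems~\ref{th:all} and~\ref{th:sharp} in Section~\ref{sec:large}.

\section{Generating functions of chordal graphs}\label{sec:gf}

Generating functions are exponential.
Those with a hat count chordal graphs of any genus and are only formal series. Removing the hat restricts them to planar graphs.

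\subsection{2-connected graphs}

A \emph{network} is a 2-connected chordal graph with a directed root edge whose ends are unlabelled. Let $\hat E(x)$ count networks.
It is shown in \cite[Sections 2.2 and 3.1]{CNR} that
\begin{equation}\label{eq:E}
E=\Phi(x,E),\qquad \Phi(x,E)=\exp\Big(xE^2+\tfrac12xE^2S(xE^3)\Big),\qquad S(t)=t(1+S(t))^3.
\end{equation}
The two terms in the exponent count a triangle and a triangulation on the root edge, with all other edges replaced by networks.
Moreover, with $\rho_b=1/\gamma_b$ and $E_0=E(\rho_b)$, the series $\Phi$ converges in a neighbourhood of $(\rho_b,E_0)$, and $\Phi_E(\rho_b,E_0)=1$.

The genus is not additive over 3-connected components, so we need a coarser decomposition.
Let $uv$ be an edge of a network $G$.
A \emph{branch} with \emph{base} $uv$ is the vertex set $D$ of a component of $G-\{u,v\}$ that contains no end of the root.
Both $G-D$ and $G[D\cup\{u,v\}]$ are then 2-connected.

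The branch is an \emph{ear} if one end of its base, say $v$, has a single neighbour $y$ in $D$.
In that case $y$ is adjacent to $u$, because a shortest path from $u$ to $v$ through $D$ has length two.
The graph $G[D\cup\{u\}]$ is an arbitrary network with root $uy$, which we call the network \emph{inside} the ear.
If $|D|\ge2$ then $u$ has at least two neighbours in $D$, so the roles of $u$ and $v$ are determined.
Hence the ears on a given base are counted by $\hat A(x)=x(2\hat E(x)-1)$.

A \emph{slot} is an ear with one vertex, that is, a non-root vertex of degree two.
A \emph{piece} is a network all of whose ears are slots.
Let $\hat Y(x,z)$ count pieces, where $z$ marks slots and $x$ marks the other non-root vertices.

\begin{lemma}\label{lem:ears}
Every network arises in a unique way from a piece by replacing each slot with an ear. Consequently
\begin{equation}\label{eq:tree}
\hat A(x)=\hat F(x,\hat A(x)),
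\end{equation}
where $\hat F(x,z)=x(2\hat Y(x,z)-1)$.
\end{lemma}

\begin{proof}
Let $D$ and $D'$ be branches.
If the base of $D'$ meets $D$, then it contains at most one vertex of $G-D$. The rest of $G-D$ is connected and contains an end of the root, so $D'\subset D$.
If neither base meets the other branch, then $D$ and $D'$ are nested, or disjoint and non-adjacent.
Hence the maximal ears are disjoint and non-adjacent.

Now take any disjoint non-adjacent ears $D_1,\dots,D_r$ of $G$, and shrink each to a slot to obtain a network $G'$.
No base in $G'$ contains a slot.
So the branches of $G$ contained in no $D_i$ correspond, with the same bases, to the branches of $G'$ other than the $r$ new slots.

This correspondence preserves being an ear.
Indeed, let $v$ be an end of the base of such a branch $D$. Its neighbours in $D$ are unchanged unless $v$ lies in the base of some $D_i\subsetneq D$.
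In that case the other end of the base of $D_i$ lies in $D$, and $v$ has at least two neighbours in the branch in both graphs.

Therefore $D_1,\dots,D_r$ are the maximal ears of $G$ exactly when $G'$ is a piece whose slots are the shrunk ears.
This gives $\hat E=\hat Y(x,\hat A)$.
\end{proof}

\begin{lemma}\label{lem:critical}
Let $x_0=\rho_b$ and $z_0=\rho_b(2E_0-1)$.
The series $F(x,z)$ converges in a neighbourhood of $(x_0,z_0)$, and we have $F(x_0,z_0)=z_0$ and $F_z(x_0,z_0)=1$.
\end{lemma}

\begin{proof}
Among the branches on the root edge counted in \eqref{eq:E}, the ears are the triangles with at most one non-trivial network on their sides. Hence $Y=\Psi(x,z,Y)$, where
\[
\Psi(x,z,Y)=\exp\Big(z+x(Y-1)^2+\tfrac12xY^2S(xY^3)\Big)=\Phi(x,Y)\,e^{z-x(2Y-1)}.
\]
At $(x_0,z_0,E_0)$ we have $\Psi=\Psi_z=E_0$ and $\Psi_Y=1-2x_0E_0<1$.
So for small $\delta>0$, the inequality $\Psi(x,z,E_0+\delta)<E_0+\delta$ holds for all real $(x,z)$ near $(x_0,z_0)$.
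Since $\Psi$ has non-negative coefficients in $x$, $z$ and $Y-1$, iterating from $Y=1$ shows that $Y(x,z)$ converges there.

Lemma~\ref{lem:ears}, restricted to planar graphs, gives $Y(x_0,z_0)=E_0$, so $F(x_0,z_0)=z_0$.
Finally $F_z=2x_0\Psi_z/(1-\Psi_Y)=1$.
\end{proof}

\subsection{Connected graphs}\label{sec:conn}

In the connected case, a \emph{piece} is a connected chordal graph with a root vertex that lies in all its blocks. A single vertex is allowed.
All non-root vertices are \emph{slots}.
If $\hat B$ counts 2-connected chordal graphs and $\hat A$ counts vertex-rooted connected ones, then the block decomposition gives \eqref{eq:tree} with $\hat F(x,z)=x\exp(\hat B'(z))$.

By \cite[Section 3.2]{CNR}, there is a number $\tau$, smaller than the radius of convergence $\rho_b$ of $B$, such that $\tau B''(\tau)=1$ and $1/\gamma=\tau e^{-B'(\tau)}$.
So the conclusion of Lemma~\ref{lem:critical} holds with $x_0=1/\gamma$ and $z_0=\tau$.

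We now treat the two cases together. Iterating \eqref{eq:tree} decomposes a rooted graph into a tree of pieces.

\begin{lemma}\label{lem:additive}
A rooted graph embeds in a surface if and only if the disjoint union of its pieces does. Its clique number is the largest clique number of a piece.
\end{lemma}

\begin{proof}
The pieces are glued along vertices or along edges, which proves the second claim.
In the connected case the first claim follows from Lemma~\ref{lem:blocks}.

Let $G$ be a network with root piece $P$, and let $G_1,\dots,G_r$ be the networks inside its maximal ears.
Then $G$ is obtained by gluing each $G_i$ to $P$ along an edge.
Hence it embeds in the connected sum of any surfaces carrying $P,G_1,\dots,G_r$: double the common edge on both sides, remove the two digons and glue along their boundaries.

Conversely, delete from $G$ the edge $vy$ of each maximal ear.
The blocks of the resulting graph are $G_1,\dots,G_r$ and $P$ without its slots.
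Adding slots does not affect embeddability.
By Lemma~\ref{lem:blocks}, every surface carrying $G$ is therefore such a connected sum. We conclude by induction.
\end{proof}

Each isomorphism type $P$ of piece contributes a monomial $c_Px^{\xi(P)}z^{\eta(P)}$ to $\hat F$, with $\xi(P)\ge1$. We define its \emph{size} and \emph{weight} by
\[
s(P)=\xi(P)+\eta(P),\qquad w(P)=c_P\,x_0^{\xi(P)}z_0^{\eta(P)-1}.
\]
The piece has $s(P)$ or $s(P)+1$ vertices.
By Lemma~\ref{lem:critical}, $w$ is a probability distribution on planar pieces, under which $\eta$ has mean 1 and $s$ has a finite exponential moment.
We denote the mean of $\xi$ by $1/\alpha$, so that $\alpha\le1$.

Let $j(G)$ be the orientable genus of $G$ if $\nu=2$, and its Euler genus if $\nu=1$.
It is additive over blocks and over pieces, and $j(G)\le g$ whenever $G$ embeds in $\Sigma_g$.

\section{Non-planar pieces}\label{sec:pieces}

\subsection{Graphs with given genus and clique number}

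\begin{lemma}\label{lem:entropy}
Let $\Omega\ge\Delta\ge1$ be real numbers. The number of chordal graphs on $\{1,\dots,n\}$ with Euler genus at most $h$ and clique number at most $\Omega$ is at most $n!\,C^{\Delta n+h}(\Omega/\Delta)^{2h}$.
\end{lemma}

\begin{proof}
For each such graph $G$, order the vertices so that the earlier neighbours of every vertex $v$ form a clique $U(v)$, of size $d_v$.
If $d_v\ge1$, let the parent $p$ of $v$ be the last vertex of $U(v)$, and put $q_v=d_p+1\le\Omega$.
Then $U(v)\setminus\{p\}\subseteq U(p)$.
We decorate $v$ with the positions of this subset in $U(p)$, which is one of $\binom{q_v-1}{d_v-1}$ possibilities.
The resulting decorated rooted forest determines $G$.

\textit{Total weight of the forests.}
Give each root the weight $e^{-\Delta}$, and each other vertex the weight $\psi(q_v,d_v)$, where
\[
\psi(q,d)=e^{-\Delta-4d}\min\{1,(d+\Delta)/q\}^{(d-2)^+}.
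\]
Since $(d+\Delta)^{d-2}/(d-2)!\le e^{d+\Delta}$ for $d\ge2$, we have $\binom{q-1}{d-1}\psi(q,d)\le qe^{-3d}$ for all $d\ge1$.
Let $T_d$ be the weighted generating function, evaluated at 1, of the sets of subtrees that can hang from a vertex $v$ with $d_v=d$. Then
\[
T_d=\exp\Big(\sum_{i=1}^{d+1}\binom d{i-1}\psi(d+1,i)\,T_i\Big).
\]
As $\sum_{i\ge1}e^{1-2i}<1$, induction on the height gives $T_d\le e^{d+1}$.
So the decorated forests with $n$ vertices have total weight at most $n!\exp(e^{-\Delta}T_0)\le e\cdot n!$.

\textit{Weight of the forest of $G$.}
This weight is $\exp(-\Delta n-4e(G)-I)$, where
\[
I=\int_\Delta^\Omega\ \sum_{v:\ d_v+\Delta<t\le q_v}(d_v-2)^+\,\frac{dt}t .
\]
Let $X_t$ be the set of vertices of degree at least $t-1$.
The values of $t$ for which a given $v$ lies in $X_t$ contribute at most $d_v\log((\deg v+1)/d_v)\le\deg v$.
If $t\le q_v$, then $U(v)\subseteq X_t$, because $U(v)$ lies in a clique of size $q_v$.
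By \eqref{eq:euler}, the vertices outside $X_t$ thus contribute at most $2|X_t|+2h$ to the inner sum.
Since $\int_1^\infty|X_t|\,dt/t=\sum_v\log(\deg v+1)\le2e(G)$, we obtain
\[
I\le 2h\log(\Omega/\Delta)+6e(G).
\]
Each graph therefore has weight at least $e^{-\Delta n-30(n+h)}(\Delta/\Omega)^{2h}$, and the lemma follows.
\end{proof}

\subsection{The weight of non-planar pieces}

An \emph{obstruction} is a subgraph isomorphic to $K_5$ or $K_{1,1,1,3}$. Obstructions are 3-connected and non-planar.
We recall the known fact that a chordal graph without obstructions is planar.
Gluing along vertices and edges preserves planarity, so we may assume that the graph is 3-connected.
It is then built from $K_4$ by repeatedly joining a new vertex to a triangle that lies in only one $K_4$. By induction, such a triangle is always a face.

\begin{lemma}\label{lem:obstructions}
In a graph of Euler genus $h\ge1$, at most $Ch$ vertices lie in obstructions.
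\end{lemma}

\begin{proof}
Let $X_0=\emptyset$.
Given $X_i$, take a maximal family of obstructions whose parts outside $X_i$ are non-empty and pairwise disjoint, and add their vertices to $X_i$ to form $X_{i+1}$.
By maximality, an obstruction not contained in $X_i$ has more vertices in $X_{i+1}$ than in $X_i$. So $X_6$ contains all obstructions.
It suffices to show that each family has $O(|X_i|+h)$ members.

The members with at most one vertex in $X_i$ are the blocks of their union, so there are at most $h$ of them.
If a member $O$ has at least three vertices in $X_i$, then by 3-connectivity each component of $O-X_i$ has at least three neighbours in $X_i$.
By \eqref{eq:euler} there are at most $2|X_i|+2h$ such members.

Suppose that $m$ members have exactly two vertices in $X_i$.
In each of them, join these two vertices by a path with non-empty interior.
The paths form a loopless multigraph on $X_i$ with $m$ edges, embedded in a surface of Euler genus $h\ge1$.

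No edge of this multigraph has a digon face on both sides.
Otherwise, the two neighbouring paths bound a disc.
If $O$ is the member corresponding to the middle edge, then $O-X_i$ is connected and avoids those two paths, so it lies in the disc.
The edge of $O$ inside $X_i$, if there is one, can be redrawn along the boundary. This makes $O$ planar, a contradiction.

Hence there are at most $m/2$ digons, and so at most $5m/6$ faces are discs.
Euler's inequality $|X_i|-m+5m/6\ge2-h$ gives $m\le6(|X_i|+h)$.
\end{proof}

The next proof uses a closure operation on tree-decompositions that is familiar from protrusion decompositions \cite{FLMS}.

\begin{lemma}\label{lem:weight}
There are constants $\theta>1$ and $C_0\ge1$ such that, for all $i\ge1$ and $1\le\Omega\le\infty$,
\[
w_i(\Omega):=\sum_{j(P)=i,\ \omega(P)\le\Omega}w(P)\,\theta^{s(P)}\le\big(C_0\min\{i,\Omega^2\}\big)^{\nu i}.
\]
\end{lemma}

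\begin{proof}
Choose $\theta>1$ such that $F(\theta^3x_0,\theta^3z_0)<\infty$.
We give a \emph{mass} to every unrooted labelled 2-connected chordal graph.
In the connected case, each vertex has mass $\theta^2z_0$.
In the 2-connected case, vertices of degree two have mass $\theta^2z_0$ and the others have mass $\theta^2x_0$.
The mass of a graph is the product over its vertices, divided by the factorial of its order.

\textit{Planar graphs.}
A \emph{hinge} is an edge that lies in exactly one triangle and whose ends have degree at least three.
Call a graph \emph{$r$-admissible} if it has at most $r$ hinges. In the connected case, we call every graph $r$-admissible.

In the 2-connected case, pieces are 1-admissible.
Indeed, let $vy$ be a hinge other than the root, with triangle $uvy$.
After deleting $vy$, the vertex $u$ separates $v$ from $y$, and the side without the root is an ear with at least two vertices.
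Conversely, the edge $vy$ of an ear with at least two vertices is a hinge, unless $v$ is an end of the root and has degree two.
A 2-connected chordal graph with at least four vertices has an edge whose ends have degree at least three. If the graph has no hinge, rooting at that edge gives a piece.

We claim that, for fixed $r$, the planar $r$-admissible graphs have finite total mass, even after multiplication by a polynomial in their order.
In the connected case this follows from the choice of $\theta$.
In the 2-connected case it follows in the same way for $r=0$, by the previous paragraph.
For general $r$, attach a new vertex of degree two to each hinge. This destroys all hinges and changes the mass by at most a polynomial factor.

\textit{Reduction to a small graph.}
Let $G$ be a non-planar 1-admissible graph with Euler genus at most $h$ and $\omega(G)\le\Omega<\infty$.
Let $X$ be the set of its vertices that lie in obstructions.
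For a connected vertex set $D$ disjoint from $X$, let $H_D$ be the union of the maximal cliques that meet $D$.
These cliques have at most four vertices, and they form a subtree of a clique tree of $G$.
So $H_D$ is a 2-connected chordal graph on $D\cup N(D)$.
Every $K_4$ in $H_D$ is one of these cliques and meets $D$. Hence $H_D$ has no obstruction and is planar.

For each component $D$ of $G-X$ with $|N(D)|\ge3$, select in the clique tree of $H_D$ one bag containing each vertex of $N(D)$.
Select also the branching nodes of the smallest subtree containing these bags.
At most $2|N(D)|$ bags are selected, and each component of the rest of the tree is adjacent to at most two of them.
Let $Z$ be the union of $X$ and all selected bags.
By \eqref{eq:euler} and Lemma~\ref{lem:obstructions} we have $|Z|\le Ch$.
Every component $D$ of $G-Z$ satisfies $2\le|N(D)|\le8$. If $|N(D)|=2$, then $N(D)$ is a minimal separator and hence an edge.

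Delete the components of $G-Z$ with two neighbours, and contract each of the others to a vertex.
By \eqref{eq:euler}, the resulting graph $\Gamma$ has $m\le Ch$ vertices.
It is chordal, has Euler genus at most $h$, and satisfies $\omega(\Gamma)\le\Omega$.

\textit{Reconstruction.}
A \emph{patch} is a graph $H_D$, for a component $D$ of some $G-Z$ as above, in which the vertices of $N(D)$ are linearly ordered, unlabelled and of mass 1.
The vertices of $D$ have the same degrees in $H_D$ as in $G$, and a hinge of $H_D$ with an end in $D$ is a hinge of $G$.
So $H_D$ is $(1+\binom82)$-admissible. By the claim, the total mass $\Pi$ of all patches is a finite constant.

The graph $G$, together with a numbering of the vertices of $\Gamma$, is determined by three data: the numbered graph $\Gamma$, a vertex or a patch for each vertex of $\Gamma$, and a set of patches for each edge of $\Gamma$.
By Lemma~\ref{lem:entropy} with $\Delta=1$, the total mass of the graphs $G$ is therefore at most
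\[
\sum_{m\le Ch}\frac1{m!}\sum_\Gamma(C+\Pi)^m e^{\Pi e(\Gamma)}\le(C\Omega^2)^h.
\]

\textit{Back to pieces.}
If $G$ has $n$ vertices, it has at most $6(n+h)\le Ch\theta^n$ rootings. This is paid for by the spare factor $\theta$ in the mass of each vertex.
In the 2-connected case, it follows that $\sum w(P)\theta^{s(P)}\le(C\Omega^2)^h$, summing over non-planar pieces with Euler genus at most $h$ and clique number at most $\Omega$.

In the connected case a piece is a set of rooted blocks. So for $0<u\le1$ the same sum is at most $Cu^{-h}\exp(\sum_{k\ge1}(C\Omega^2u)^k)$. Taking $u=1/(2C\Omega^2)$ gives a bound of the same form.

Finally, take $h=\nu i$ and replace $\Omega$ by $\min\{\Omega,C\sqrt i\}$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

\subsection{2-connected and connected graphs}

The \emph{profile} of a rooted graph is the multiset $\bP$ of the types of its non-planar pieces.
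Let $m_P$ be the multiplicities and let $\ell=\sum m_P$.
We define $\xi,\eta,s,j$ for a profile by summing over its pieces, and $\omega$ by taking the maximum. Put
\[
W_n(\bP)=\prod_P\frac{(\alpha n\,w(P))^{m_P}}{m_P!}.
\]
Count the rooted graphs with $n$ vertices and profile $\bP$, each divided by the number of rootings of its underlying graph.
We write the result as $f_{n,0}W_n(\bP)R_n(\bP)$, which defines $R_n$.
By Lemma~\ref{lem:additive},
\begin{equation}\label{eq:sum}
f_{n,g}=f_{n,0}\sum_{\bP}W_n(\bP)R_n(\bP),
\end{equation}
where the sum is over the profiles whose disjoint union embeds in $\Sigma_g$.
We estimate $R_n$ using the classical relation between trees and random walks (see \cite{Jan}).

\begin{lemma}\label{lem:walk}
We always have $R_n(\bP)\le C^{\ell+1}(s+1)$.
Moreover, there is a quadratic form $Q$ such that, for each fixed $K$,
\[
R_n(\bP)=\exp\big(Q(\ell,\xi,\eta)/n\big)+o(1)
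\]
as $n\to\infty$, uniformly over profiles with $s+j\le K\sqrt n$.
\end{lemma}

\begin{proof}
Take independent planar pieces $P_1,P_2,\dots$ with law $w$.
Let $p_m(N,r)$ be the probability that $\sum_{i\le m}\xi(P_i)=N$ and $\sum_{i\le m}(\eta(P_i)-1)=r$.
Lagrange inversion applied to \eqref{eq:tree} gives $[x^n]\hat A=\sum_{m\ge1}\frac1m[x^nz^{m-1}]\hat F^m$, and this remains true when further variables mark the types of the pieces.
Hence the contribution of $\bP$ to $[x^n]\hat A$ is
\begin{equation}\label{eq:lagrange}
z_0x_0^{-n}\,\Lambda\prod_P\frac{w(P)^{m_P}}{m_P!},\qquad
\Lambda=\sum_{m:\ m+\ell\ge1}\frac{(m+\ell-1)!}{m!}\,p_m(n-\xi,\ell-1-\eta).
\end{equation}
We claim that, for some constant $c_0>0$,
\begin{equation}\label{eq:llt}
\sum_mp_m(N,r)\le\frac C{\sqrt{N+1}},\qquad\text{and}\qquad
\Lambda\sim c_0\,n^{-3/2}(\alpha n)^\ell e^{Q(\ell,\xi,\eta)/n}\quad\text{for }s\le K\sqrt n.
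\end{equation}

\textit{Connected case.}
Here $\xi(P)=1$ for every piece, so $\alpha=1$ and only $m=N$ contributes.
The variable $\eta(P_1)$ takes the values 0 and 1 with positive probability.
Both claims follow from the local limit theorem and from $(n-1)!/(n-\ell)!\sim n^{\ell-1}e^{-\ell^2/(2n)}$.

\textit{2-connected case.}
The series $F$ contains the monomials $x$, $xz$ and $x^2z^2$. The differences of their exponents generate $\mathbb Z^2$, so the two-dimensional local limit theorem applies.
For $N\ge1$ we have
\begin{equation}\label{eq:dom}
p_m(N,r)\le CN^{-1}\exp\big(-c(m-\alpha N)^2/N\big).
\end{equation}
To see this, we may assume $m\le N$. Split the pieces into two halves.
In one half, the sum of the $\xi(P_i)$ deviates from its mean by at least $|m-\alpha N|/(2\alpha)$, and we apply Chernoff's bound.
The other half takes any prescribed value with probability $O(1/(m+1))$.
If $m<\alpha N/2$, the missing factor is absorbed by the exponential.
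Summing \eqref{eq:dom} over $m$ gives the first claim.

For the second claim, write $m=\alpha(n-\xi)+t\sqrt n$. Uniformly for bounded $t$,
\[
\frac{(m+\ell-1)!}{m!\,(\alpha n)^{\ell-1}}\sim\exp\Big(\frac{\ell t}{\alpha\sqrt n}-\frac{\ell\xi}n+\frac{\ell^2}{2\alpha n}\Big),\qquad
n\,p_m(n-\xi,\ell-1-\eta)\sim\varphi\Big(-\frac t\alpha,\frac{\ell-\eta}{\sqrt n}\Big),
\]
where $\varphi$ is a centred Gaussian density.
For all $t$, the first quantity is $e^{O(1+|t|)}$, and the second is $O(e^{-ct^2})$ by \eqref{eq:dom}.
By dominated convergence, the sum over $m$ is asymptotic to a Gaussian integral in $t$, whose value has the form stated in \eqref{eq:llt}.

\textit{Unrooting.}
The number of rooted graphs with $n\ge3$ vertices is $n!\,[x^n]\hat A$ in the connected case, and $\frac12n!\,[x^{n-1}]\hat A$ in the 2-connected case.
The shift from $n$ to $n-1$ does not affect the estimates.

For $\ell\ge1$, the non-zero terms of $\Lambda$ have $m+\ell\le n$. Since $(n-\xi+1)(\xi+1)\ge n$, the first part of \eqref{eq:llt} gives $\Lambda\le C(s+1)n^{\ell-3/2}$.
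Every graph has at least $n$ rootings, so the upper bound on $R_n$ follows from \eqref{eq:planar}. For $\ell=0$ we have $R_n=1$.

A connected graph has exactly $n$ rootings.
A 2-connected graph has $2e(G)$ rootings, where $e(G)-1$ is the sum of $e(P)-1$ over all its pieces.
If $s+j\le K\sqrt n$, the non-planar pieces contribute $O(\sqrt n)$ to this sum.
Let $\mu=\alpha\,\mathbb E(e(P_1)-1)>0$ and fix $\delta>0$.
For $m\le n$, the probability that $|\sum_{i\le m}(e(P_i)-1-\mu\xi(P_i))|>\delta n$ is exponentially small in $n$.
These outcomes contribute at most $n^\ell e^{-cn}=o(\Lambda)$ to $\Lambda$.
So almost all rooted graphs with profile $\bP$ have $(2\mu+o(1))n$ rootings, and the others have at least $n$.

In both cases, dividing by the result for the empty profile gives the estimate for $R_n$.
\end{proof}

Let $1\le g\le n$ and $1\le\Omega\le\infty$, and put $L=\min\{g,\Omega^2\}^\nu$.
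If $0<u\le1/(2C_0^\nu L)$, then Lemma~\ref{lem:weight} gives, for $k\in\{1,2,3\}$,
\begin{equation}\label{eq:series}
\sum_{i=k}^g w_i(\Omega)u^i\le u^k\sum_{i\ge k}(C_0i)^{\nu k}2^{k-i}\le Cu^k.
\end{equation}
For profiles with $j\le g$, Lemma~\ref{lem:walk} gives $(1+R_n)\theta^{s/2}\le C^g\theta^s$.
Taking $1/u=n/g+2C_0^\nu L$, we deduce that
\begin{equation}\label{eq:crude}
\sum_{j(\bP)\le g,\ \omega(\bP)\le\Omega}W_n(1+R_n)\,\theta^{s/2}
\le C^gu^{-g}\exp\Big(n\sum_{i=1}^g w_i(\Omega)u^i\Big)\le C^g\Big(\frac ng+L\Big)^g.
\end{equation}

Define $\lambda_i=\alpha\sum_{j(P)=i}w(P)$, which is finite by Lemma~\ref{lem:weight}. We have $\lambda_1>0$ because $K_5$ is a piece.
Let $\bar\xi$ and $\bar\eta$ be the $w$-weighted means of $\xi$ and $\eta$ over the pieces with $j=1$, and set
\[
\lambda=\lambda_1,\qquad \beta=\lambda_2/\lambda_1^2+Q(1,\bar\xi,\bar\eta),\qquad M=(\lambda n)^g/g!.
\]
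In the 2-connected case, these are the constants $\lambda_b$ and $\beta_b$ of Theorem~\ref{th:main}. In the connected case $\lambda=B_1'(\tau)$.

\begin{lemma}\label{lem:small}
Let $\varepsilon_0=\lambda/(2C_0^\nu)$.
Suppose that $n\to\infty$, $1\le g=O(n^{1/(\nu+1)})$, $8\le\Omega\le\infty$ and $g\min\{g,\Omega^2\}^\nu\le\varepsilon_0n$.
Then the number of graphs counted by $f_{n,g}$ with $\omega\le\Omega$ is asymptotic to $f_{n,0}Me^{\beta g^2/n}$.
Almost all of them satisfy $j=g$ and $\omega\le7$.
\end{lemma}

\begin{proof}
We have $g^\nu=O(n/g)$ and $M\ge(\lambda n/g)^g$. So \eqref{eq:crude}, with no bound on the clique number, gives
\begin{equation}\label{eq:tail}
\sum_{j(\bP)\le g,\ s(\bP)>Kg}W_n(1+R_n)\le(C\theta^{-K/2})^gM.
\end{equation}
This is an arbitrarily small fraction of $M$ when $K$ is a large constant.
Since $g=O(\sqrt n)$, the estimate of Lemma~\ref{lem:walk} applies to the profiles with $s\le Kg$, and $R_n$ is bounded on them.
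We may therefore discard any set of profiles whose total weight $\sum W_n$ is $o(M)$.

Let $u=g/(\lambda n)$. Then \eqref{eq:series} applies, $u\to0$ and $nu^2=O(1)$.
The multisets of $k\le g$ pieces with $j=1$ have total weight $(\lambda n)^k/k!\le Mu^{g-k}$.
Hence the profiles with $j=g-d$ and $\omega\le\Omega$ have total weight at most
\[
Mu^d\exp\Big(n\sum_{i=2}^gw_i(\Omega)u^i\Big)=O(Mu^d).
\]
We discard those with $d\ge1$.
In the same way, the profiles containing a piece with $j\ge3$ have weight $O(Mnu^3)=o(M)$.

The remaining profiles consist of $k$ pieces with $j=2$ and $g-2k$ pieces with $j=1$, for some $k$. All of them have $\omega\le8$.
Their total weight is
\[
\sum_{k\le g/2}\frac{(\lambda n)^{g-2k}}{(g-2k)!}\frac{(\lambda_2n)^k}{k!}
=M\sum_{k\le g/2}\frac{g!}{(g-2k)!\,k!}\Big(\frac{\lambda_2}{\lambda^2n}\Big)^k
\sim M\exp\Big(\frac{\lambda_2g^2}{\lambda^2n}\Big).
\]
The term $k=g/2$, if present, is negligible.
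In all other terms some piece embeds in $\Sigma_1$, so the whole profile embeds in $\Sigma_g$.
If $\nu=2$ then $g^2/n\to0$ and only $k=0$ matters.
So for both values of $\nu$ we are left with pieces of Euler genus at most 2, and $\omega\le7$.

Given $k$, the weights make the pieces independent, and identically distributed for each value of $j$.
By the law of large numbers, $(\ell,\xi,\eta)=g(1,\bar\xi,\bar\eta)+o(\sqrt n)$ outside a set of weight $o(M)$.
Substituting Lemma~\ref{lem:walk} into \eqref{eq:sum} completes the proof.
\end{proof}

Taking $\Omega=\infty$ proves items 2 and 3 of Theorem~\ref{th:main}, for any $\varepsilon$ such that $\varepsilon^{\nu+1}\le\varepsilon_0$ in both cases.

\subsection{Arbitrary graphs}\label{sec:arbitrary}

Let $\mathcal A$ be a non-empty set of graphs on $\{1,\dots,n\}$ that is closed under adding an edge between two components.
At least a fraction $1/e$ of its members are connected \cite{MSW}.
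Moreover, the mean number of vertices outside a largest component is at most 2 (compare \cite{McD}).
Indeed, if there are $i$ such vertices then at least $in/2$ edges can be added between components, whereas every graph has fewer than $n$ bridges.

By Lemma~\ref{lem:blocks}, this applies to the chordal graphs that embed in $\Sigma_g$.
It also applies to those among them with $\omega\ge8$, and to those with $\omega\le\Omega$ for a given $\Omega\ge2$.
In particular $c_{n,g}\le a_{n,g}\le e\,c_{n,g}$.

Suppose that $g=O(\sqrt n)$. Suppose also that, for each fixed $i\ge0$, the estimate in item 2 holds for $c_{n-i,g}$ and almost all the graphs it counts have $j=g$.
Both assumptions hold in the range of Theorem~\ref{th:main}, after decreasing $\varepsilon$.
Consider the graphs whose largest component has $n-i$ vertices.
If another component is non-planar, then the largest one has $j<g$, so these graphs are negligible.
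The number of the others is
\[
\binom ni a_{i,0}\,c_{n-i,g}\sim c_{n,g}\,\frac{a_{i,0}\gamma^{-i}}{i!}.
\]
The graphs with $i>K$ form a fraction at most $2/K$ of the total. Hence $a_{n,g}/c_{n,g}\to\sum_{i\ge0}a_{i,0}\gamma^{-i}/i!$.
This limit does not depend on $g$, so it equals $\kappa_a/\kappa_c$. This proves item 1. \qed

\section{Surfaces of large genus}\label{sec:large}

\paragraph{A construction from Latin squares.}
Latin squares are a classical source of embeddings of dense graphs (see for instance \cite{GGK}).
We can afford some extra handles, and this lets us use at least half of all Latin squares.

\begin{lemma}\label{lem:latin}
Let $q\ge3$ and $1\le r\le q$ be integers, and let $m=q+qr$.
There are at least $m!\,(cr)^{q^2}$ labelled 2-connected chordal graphs with $m$ vertices and orientable genus at most $q^2/4+Cq\log q$.
\end{lemma}

\begin{proof}
For a Latin square $L$ on $\{1,\dots,q\}$, define permutations $\pi_i$ and $\sigma_v$ by
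\[
L(u,\pi_i(u))=i,\qquad L(u,v)=L(v,\sigma_v(u)).
\]
Let $k(L)$ be the total number of cycles of these $2q$ permutations.

Replace $L(u,v)$ by $L(u,\pi(v))$, where $\pi$ is a uniform permutation. Then $\pi_i$ becomes uniform.
Given $\pi(v)$, the new $\sigma_v$ is $\pi^{-1}$ composed with a fixed permutation, so it is uniform among the permutations fixing $v$.
Thus the mean of $k(L)$ is $O(q\log q)$, and at least half of all Latin squares satisfy $k(L)\le Cq\log q$.
We use only these squares.
The number of Latin squares of order $q$ is at least $(q!)^{2q}/q^{q^2}\ge(q/e^2)^{q^2}$ \cite[Chapter 17]{LW}.

\textit{The graph.}
For each symbol $i$, list the $q$ arcs $(u,\pi_i(u))$ cycle by cycle, following each cycle in order.
Cut the list into $r$ non-empty \emph{segments} of length at most $d=\lceil q/r\rceil$.
Start from the complete graph on $\{1,\dots,q\}$. For each segment, add a vertex adjacent to its symbol $i$ and to the ends of its arcs.
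If this vertex has degree one, join it to a second vertex of the clique, which does not change the genus.
The resulting graph $G_L$ is split, hence chordal, and it is 2-connected.

\textit{Its genus.}
For each cycle of length at least two of each $\pi_i$, take an oriented polygon whose sides are the arcs of the cycle.
Glue each side $(u,v)$ to the side $(v,u)$.
We obtain orientable surfaces carrying $\binom q2$ edges in total, so their genera add up to at most $q^2/4$.
The copies of a vertex $v$ correspond to the cycles of $\sigma_v$ other than the fixed point $v$.

Call a non-empty intersection of a segment with a cycle a \emph{run}.
Put a hub at the centre of each polygon.
For each run, put a vertex in the corresponding sector and join it to the hub and to the ends of the sides of the run.
For each fixed point $u$ of a permutation $\pi_i$, take instead a separate path consisting of a hub, a run vertex and a copy of $u$.

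Now identify, for each $v$, all copies of $v$ and all hubs of the symbol $v$. Identify also the run vertices of each segment.
After deleting parallel edges, this gives $G_L$ without the edges added at vertices of degree one.
There are at most $2k(L)$ identifications, and each costs at most one handle.

\textit{Counting.}
There are at least $\frac12(q/e^2)^{q^2}m!$ pairs consisting of a square $L$ and a labelling of $G_L$.
To recover the pair from the labelled graph, we first specify the labels of $1,\dots,q$, in at most $m^q$ ways.
Then, for each other vertex, we specify its symbol and its set of arcs.
Such a vertex has at most $2d+1$ neighbours, so there are at most $2^{2d+1}(2d+1)^{d+1}\le(Cd)^d$ choices for the tails, the heads and the symbol.
Since $dr\le q+r$, each graph comes from at most $m^q(Cd)^{dqr}\le(Cq/r)^{q^2}$ pairs.
\end{proof}

\paragraph{Proof of Theorem~\ref{th:all}.}
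By Section~\ref{sec:arbitrary} it suffices to treat connected and 2-connected graphs, and we may assume that $n$ is large.
For $g\le n$, the upper bound follows from \eqref{eq:sum} and \eqref{eq:crude}.
For $g\ge n$, apply Lemma~\ref{lem:entropy} with $h=\nu g$, $\Delta=g/n$ and $\Omega=C\sqrt g$, and use $f_{n,0}\ge C^{-n}n!$.

For the lower bound, suppose first that $g^{\nu+1}\le n$.
By Lemma~\ref{lem:walk}, the profile consisting of $g$ copies of $K_5$ contributes at least $f_{n,0}(cn/g)^g$ to \eqref{eq:sum}, as required.

Suppose now that $g^{\nu+1}>n$, so that $n/g\le\min\{g,n^2/g\}^\nu$.
Let $q$ be the largest integer for which the genus bound of Lemma~\ref{lem:latin} is at most $(\nu g-1)/2$.
Then the graphs of that lemma embed in $\Sigma_g$, and $q^2=2\nu g-O(\sqrt g\log g)$.
If $n<4q$, then $g$ is of order $n^2$ and the bound $f_{n,g}\ge f_{n,0}$ is enough.
Otherwise put $r=\min\{q,\lfloor n/(4q)\rfloor\}$.
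Then $r^2\ge c\min\{g,n^2/g\}$, and $m=q+qr\le\min\{n/2,Cg\}$.

Take a graph from Lemma~\ref{lem:latin} on $m$ of the $n$ labels, and a graph counted by $f_{n-m,0}$ on the others.
Choose an edge $uv$ in the first and an edge $u'v'$ in the second, and add the edges $uu'$, $uv'$ and $vv'$.
This amounts to gluing along edges through two triangles, so the result is counted by $f_{n,g}$.
Each result arises at most $n^4$ times.
Using \eqref{eq:planar} and $g\ge n^{1/3}$, we get
\[
f_{n,g}\ge n^{-4}\binom nm m!\,(cr)^{q^2}f_{n-m,0}\ge f_{n,0}\,c^g\min\{g,n^2/g\}^{\nu g}.
\]
This is the required bound. \qed

\paragraph{Proof of Theorem~\ref{th:sharp}.}
We first treat connected and 2-connected graphs. The bound $\omega\le C\sqrt g$ always holds.
Let $c_2=1/\varepsilon_0$. For $n\ge c_2g^{\nu+1}$, Lemma~\ref{lem:small} gives the conclusions of item 1.

\textit{Small $n$.}
We claim that there are constants $0<c_1<c_2$ and $\delta_1>0$ such that, for $n\le c_1g^{\nu+1}$, the probability that $\omega\le\delta_1\sqrt g$ tends to 0.

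If $g\le n$, then \eqref{eq:crude} and Theorem~\ref{th:all} bound the probability that $\omega\le\delta\sqrt g$ by $(C(c_1+\delta^{2\nu}))^g$.
If $n\le g\le\delta^2n^2$, then Lemma~\ref{lem:entropy} with $\Delta=g/n$ and $\Omega=\delta\sqrt g$, together with Theorem~\ref{th:all}, bounds it by $(C\delta^{2\nu})^g$.
Both bounds tend to 0 when $c_1$ and $\delta$ are small.

If $g\ge\delta^2n^2$ and $\delta$ is small, then Theorem~\ref{th:all} at genus $\lfloor\delta^2n^2\rfloor$ gives $f_{n,g}\ge e^{cn^2}$.
A chordal graph with $\omega\le\delta_1n$ has at most $\delta_1n^2$ edges. For small enough $\delta_1\le\delta$ there are $o(e^{cn^2})$ such graphs. This proves the claim.

Furthermore, if $g\le n\le c_1g^{\nu+1}$ and $c_1$ is small, Theorem~\ref{th:all} gives
\begin{equation}\label{eq:fails}
\frac{f_{n,g}}{f_{n,0}Me^{\beta g^2/n}}\ge\Big(\frac{c\,g^{\nu+1}}n\Big)^g\ge2^g.
\end{equation}

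\textit{The critical range.}
Let $c_1/2\le n/g^{\nu+1}\le2c_2$.
Fix $\delta_2>0$ so small that Lemma~\ref{lem:small} applies throughout this range with $\Omega=\delta_2\sqrt g$.
Fix $K$ so large that the right-hand side of \eqref{eq:tail} is $o(M)$.
Define $T(n)=M^{-1}\sum W_n(\bP)$, summing over the profiles that embed in $\Sigma_g$ and satisfy $s\le Kg$ and $\omega>\Omega$.
By Lemma~\ref{lem:walk}, $R_n=\Theta(1)$ on these profiles. Therefore
\begin{equation}\label{eq:window}
\frac{f_{n,g}}{f_{n,0}M}=e^{\beta g^2/n}+\Theta(T(n))+o(1).
\end{equation}
Up to the error term, the first term counts the graphs with $\omega\le7$ and the second counts those with $\omega>\Omega$. The first term is $\Theta(1)$.

Each profile in $T$ has a piece with a clique larger than $\delta_2\sqrt g$. Such a piece has $j\ge cg+1$ for large $g$, so the profile has $\ell\le g-cg$.
Since $W_n(\bP)/M$ is proportional to $n^{\ell-g}$, the function $T$ is a polynomial in $1/n$ with non-negative coefficients, all of whose terms have degree at least $cg$.

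By \eqref{eq:fails} and \eqref{eq:window}, $T(\lfloor c_1g^{\nu+1}\rfloor)\to\infty$.
By Lemma~\ref{lem:small} and \eqref{eq:window}, $T(\lceil c_2g^{\nu+1}\rceil)\to0$.
So for large $g$ there is a unique real number $n_c=n_c(g)$ between these two points with $T(n_c)=1$. We have
\[
T(n)\le(n_c/n)^{cg}\quad\text{for }n\ge n_c,\qquad T(n)\ge(n_c/n)^{cg}\quad\text{for }n\le n_c.
\]
As $n_c=\Theta(g^{\nu+1})$, it follows that $T(n)\to0$ under the hypothesis of item 1, and $T(n)\to\infty$ under that of item 2.
Both items now follow from \eqref{eq:window}.

For arbitrary graphs, we take the same function $n_c$ as for connected graphs.
The hypothesis of item 1 is unaffected by subtracting a constant from $n$, so Section~\ref{sec:arbitrary} transfers all the conclusions. \qed

\section{Concluding remarks}

Theorem~\ref{th:sharp} gives the order of the threshold and shows that it is sharp, but we have not proved that $n_c(g)/g^{\nu+1}$ converges.
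Beyond the threshold, our estimate is only accurate up to a factor $e^{O(g)}$.
Both questions lead to the problem of deciding whether $\lambda_i^{1/i}/i^\nu$ has a limit as $i\to\infty$.

The constants in Theorem~\ref{th:main} are given by convergent series.
Closed forms for $\lambda$ and $\lambda_b$ would seem to require an explicit description of the chordal graphs on the torus and on the projective plane.
We have not treated 3-connected graphs, nor the chordal maps whose planar case is solved in \cite{CNR}.

\end{document}
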